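# THE SPEED OF A SECOND CLASS PARTICLE IN THE RAREFACTION FAN: A PROOF BY TIME REVERSAL

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Mountford and Guiol that a second class particle started at a decreasing shock of the totally asymmetric exclusion process has an almost sure, uniformly distributed, limiting speed. The proof compares the process with a stationary one driven backward in time by the same Poisson clocks. It gives the convergence and the limit law together, and uses neither last passage percolation nor the hydrodynamic limit.

## 1. Introduction

In the totally asymmetric simple exclusion process (TASEP) each site of $\mathbb Z$ holds at most one particle, and a particle jumps at rate 1 to the site on its right whenever that site is empty. A *second class particle* moves by the same rule, but the other (*first class*) particles treat its site as empty and exchange places with it when they jump there. We first describe the problem and its history informally, and then pass to the interface language in which the proof is written.

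### 1.1. The rarefaction fan

Picture the particles as cars on a one-lane road, with density $\lambda$ behind the origin and a smaller density $\rho$ ahead of it. The jam dissolves into a *rarefaction fan*, in which each intermediate density $\alpha$ travels at speed $1-2\alpha$. A second class particle placed at the origin thus has a whole interval of speeds available. Ferrari and Kipnis [5] showed that its rescaled position converges in distribution to the uniform law on this interval.

Mountford and Guiol [12] proved that the convergence is almost sure. They obtain a hydrodynamic limit with a polynomial error from concentration and rate of convergence estimates for last passage percolation, and apply it along a geometric sequence of times. Ferrari and Pimentel [7], for $(\lambda,\rho)=(1,0)$, and Ferrari, Martin and Pimentel [6], in general, instead map the particle to a competition interface, which they control through straightness estimates for geodesics. All three papers take the law of the limit from [5]. Aggarwal, Corwin and Ghosal [1] treat the partially asymmetric process with $(\lambda,\rho)=(1,0)$, using couplings and tail bounds that come from exact formulas.

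A softer route goes through Busemann functions. Cator and Pimentel [3] used them to express the law of the speed, for general initial configurations, as a comparison between the suprema of two random walks. Georgiou, Rassoul-Agha and Seppäläinen [8] (see also [15]) obtained the direction of the competition interface in the quadrant from stationary last passage models. To reach the particle by this route one needs the shape theorem, the Busemann functions and their geodesics, and the correspondence of [7].

The proof below stays within the exclusion process. Beyond the graphical construction, the only fact about the TASEP that it quotes is the invariance of the Bernoulli product measures. The other tools are Kolmogorov's extension theorem, the ergodic theorem, Hoeffding's inequality for coin tosses and the gambler's ruin formula.

### 1.2. The interface setting

**1.2.1. The result.** Fix $0\le\rho<\lambda\le1$. At time 0 the origin holds a second class particle. The other sites are occupied independently by first class particles, with probability $\lambda$ for $x<0$ and $\rho$ for $x>0$. Let $X(t)$ be the position of the second class particle at time $t$, and let $\eta_t\in\{0,1\}^{\mathbb Z}$ be the configuration of first class particles, so that $\eta_0(0)=0$.

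**Theorem 1** (Mountford and Guiol [12]). *There is a random variable $U$, uniformly distributed on $[1-2\lambda,1-2\rho]$, such that $X(t)/t\to U$ almost surely as $t\to\infty$.*

**1.2.2. Forward and backward interfaces.** An *interface* is a function $z:\mathbb Z\to\mathbb Z$ whose increments $z(x)-z(x-1)$ lie in $\{0,1\}$. We read this increment as the occupation number of site $x$. Let $T_x^-z$ and $T_x^+z$ be the lowest and the highest interface that agree with $z$ off $x$, that is,

$$
(T_x^-z)(x)=\max\{z(x-1),\,z(x+1)-1\},\qquad (T_x^+z)(x)=\min\{z(x-1)+1,\,z(x+1)\}. \tag{1}
$$

Thus $T_x^-$ moves a particle from $x$ to $x+1$, and $T_x^+$ moves one from $x+1$ to $x$, whenever the move is possible.

The dynamics are driven by a *Harris system*: independent rate 1 Poisson processes $(\mathcal P_x)_{x\in\mathbb Z}$ on $]0,\infty[$, independent of $\eta_0$. Consider families of interfaces, indexed by $t\ge0$, whose height at each site $x$ is right continuous and constant between the epochs of $\mathcal P_x$. We call $(z_t)$ a *forward process* and $(w_t)$ a *backward process* if, for every $x$ and every epoch $\tau$ of $\mathcal P_x$,

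$$
z_\tau=T_x^-z_{\tau-},\qquad\qquad w_{\tau-}=T_x^+w_\tau . \tag{2}
$$

Call $x$ *idle* up to time $t$ if $\mathcal P_x$ has no epoch in $]0,t]$. Almost surely no two epochs coincide and, for every $t$, there are idle sites arbitrarily far in both directions. Heights at idle sites do not move, and between two such sites only finitely many updates occur. Hence (2) constructs a forward process from any $z_0$, and a backward process on $[0,t]$ from any $w_t$.

The increments of a forward process form a TASEP. Those of a backward process, read in decreasing time, form a TASEP with jumps to the left.

**1.2.3. Strategy of the proof.** The maximal difference between a forward and a backward process does not change with time. We apply this to the interface of $\eta_t$ and a stationary backward process of density $\alpha\in\,]\rho,\lambda[$. Adding the second class particle raises the forward interface by one from $X(t)$ onward. It therefore raises the maximum exactly when some maximizer lies at or to the right of $X(t)$, and so this event does not depend on $t$. At time 0 its probability is a random walk computation. At large times it compares $X(t)/t$ with $1-2\alpha$, the speed of the maximizers.

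Several ingredients have precedents. The conservation of the maximum is a pathwise duality of the kind studied by Sturm and Swart [16]. Its distributional form is known for growth models as skew time reversibility; see [11]. Bufetov and Dordzhiev [2] recently found a version for the partially asymmetric process, with a randomized maximum, and used it to obtain the fixed time law of a second class particle and its limit in distribution. The stationary backward process takes the place of the Busemann function of [3, 8], and Lemma 4 is the counterpart of the random walk comparison in [3]. The convexity argument of Proposition 5 is in the spirit of [13]. The description (7) of the second class particle is standard and is used in [12, 14]. What we add is to follow one stationary backward process over the whole time axis, so that the duality confines the entire trajectory of the particle.

### 1.3. Organization of the paper

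Section 2 proves the duality and constructs the stationary backward processes. Section 3 locates the maximizers, first at time 0 and then at large times. Section 4 deduces Theorem 1. We write $\nu_\alpha$ for the Bernoulli product measure of density $\alpha$ on $\{0,1\}^{\mathbb Z}$. It is invariant for the TASEP with either direction of jumps ([10], Chapter VIII, Theorem 2.1).

## 2. Backward processes

**Lemma 2.** *If $(z_t)$ is a forward process and $(w_t)$ is a backward process, then $\sup_x\{z_t(x)-w_t(x)\}$ does not depend on $t$.*

*Proof.* Let $z,w$ be interfaces and let $I$ be an interval of sites containing $x-1$ and $x+1$. We claim that

$$
T_x^-z\le w\ \text{ on }I\quad\Longleftrightarrow\quad z\le w\ \text{ on }I\setminus\{x\}\quad\Longleftrightarrow\quad z\le T_x^+w\ \text{ on }I. \tag{3}
$$

Each outer statement contains the middle one. Conversely, the middle statement and (1) give

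$$
(T_x^-z)(x)\le (T_x^-w)(x)\le w(x),\qquad z(x)\le (T_x^+z)(x)\le (T_x^+w)(x).
$$

Now fix $t$ and take a finite $I$ whose endpoints are idle up to time $t$. During $]0,t]$ the heights on $I$ can change only at finitely many epochs $\tau$. At each of them, (3) with $z=z_{\tau-}$ and $w=w_\tau$ says that $z_\tau\le w_\tau$ on $I$ if and only if $z_{\tau-}\le w_{\tau-}$ on $I$. Letting $I$ increase to $\mathbb Z$, we find that $z_t\le w_t$ if and only if $z_0\le w_0$. The lemma follows by applying this to the backward processes $(w_t+k)$, $k\in\mathbb Z$. $\square$

The law of large numbers for the stationary current contained in the next statement is classical (see [4]). We include a proof.

**Proposition 3.** *Let $0<\alpha<1$. On an extension of the probability space there is a backward process $(w^\alpha_t)_{t\ge0}$, independent of $\eta_0$, such that the increments of $w_0^\alpha$ have law $\nu_\alpha$ and, almost surely,*

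$$
w_t^\alpha(x)=\alpha x-\alpha(1-\alpha)t+o(t+|x|)\qquad\text{as }t+|x|\to\infty. \tag{4}
$$

*Proof. Construction.* For an integer $n\ge1$, take $\zeta_n$ with law $\nu_\alpha$, independent of the Harris system, and run the backward particle dynamics from time $n$ down to time 0. Poisson processes are invariant under reflection of time, so this is a stationary TASEP with jumps to the left. Let $Q_n$ be the joint law of $\zeta_0,\dots,\zeta_n$ and the epochs in $]0,n]$.

Under $Q_{n+1}$ the configuration $\zeta_n$ has law $\nu_\alpha$. It is a function of $\zeta_{n+1}$ and the epochs in $]n,n+1]$, and so is independent of the epochs in $]0,n]$. The laws $Q_n$ are therefore consistent. Kolmogorov's theorem gives a joint law for the Harris system and $(\zeta_n)_{n\ge0}$, and we take this pair independent of $\eta_0$. The backward dynamics then define $\zeta_t$ for all real $t\ge0$.

Let $J_t(x)$ count the epochs in $]0,t]$ at which these dynamics move a particle from $x+1$ to $x$. Conservation of particles gives

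$$
\zeta_0(x)-\zeta_t(x)=J_t(x)-J_t(x-1). \tag{5}
$$

Let $w_0$ have increments $\zeta_0$ and $w_0(0)=0$, and put $w_t=w_0-J_t$. By (5), $w_t$ has increments $\zeta_t$, and $(w_t)$ is a backward process. This is our $w^\alpha$.

*The height at the origin.* For each $x$ the sequence $(J_n(x)-J_{n-1}(x))_{n\ge1}$ is stationary. Its mean is $\alpha(1-\alpha)$, the $\nu_\alpha$-probability that $x+1$ is occupied and $x$ is empty. By the ergodic theorem $J_n(x)/n$ converges almost surely and in $L^1$, and by (5) the limit $\ell$ is the same for all $x$.

For fixed $n$, the sequence $(J_n(x))_{x\in\mathbb Z}$ is a translation covariant function of the i.i.d. family $(\zeta_n(x),\mathcal P_x\cap\,]0,n])_{x\in\mathbb Z}$. It is thus ergodic, and its spatial averages converge in $L^1$ to $n\alpha(1-\alpha)$. By translation invariance,

$$
\mathbb E\,|\ell-\alpha(1-\alpha)|=\lim_{K\to\infty}\mathbb E\,\Big|\frac1K\sum_{x=1}^K\Big(\ell-\frac{J_n(x)}n\Big)\Big|\le \mathbb E\,\Big|\ell-\frac{J_n(0)}n\Big| .
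$$

The right side tends to 0 as $n\to\infty$. Hence $w_n(0)/n\to-\alpha(1-\alpha)$ almost surely.

*The other sites.* Up to sign, $w_n(x)-w_n(0)$ is a sum of $|x|$ independent Bernoulli($\alpha$) variables. Hoeffding's inequality [9] gives, for every $\varepsilon>0$,

$$
\mathbb P\big(|w_n(x)-w_n(0)-\alpha x|>\varepsilon(n+|x|)\big)\le 2e^{-2\varepsilon^2(n+|x|)} .
$$

This is summable over $n\ge0$ and $x\in\mathbb Z$, so the Borel–Cantelli lemma yields (4) at integer times. It extends to all times because $w_{n+1}\le w_t\le w_n$ for $n\le t\le n+1$. $\square$

Let $\mathcal D$ be the set of rationals in $]\rho,\lambda[$. We realize the processes $w^\alpha$, $\alpha\in\mathcal D$, on one space by taking them and $\eta_0$ conditionally independent given the Harris system. Nothing about the joint law of different $w^\alpha$ will be used.

## 3. Location of the maximizers

From now on $(z_t)$ is the forward process with increments $\eta_t$ and $z_0(0)=0$. For $\alpha\in\mathcal D$ put

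$$
M^\alpha=\sup_x\{z_t(x)-w_t^\alpha(x)\},\qquad C_t^\alpha=\{x: z_t(x)-w^\alpha_t(x)=M^\alpha\}.
$$

By Lemma 2, $M^\alpha$ does not depend on $t$. Heights are integers, so when $M^\alpha$ is finite every $C_t^\alpha$ is nonempty. Let $E^\alpha$ be the event that $C_0^\alpha$ contains a site $x\ge0$.

**Lemma 4.** *For $\alpha\in\mathcal D$, $M^\alpha$ is almost surely finite and*

$$
\mathbb P(E^\alpha)=\frac{\lambda-\alpha}{\lambda-\rho}.
$$

*Proof.* Write $S=z_0-w_0^\alpha$. Its increments $\eta_0(x)-\zeta_0(x)$ are independent. Read rightward from 0, $S$ is a random walk that steps up with probability $\rho(1-\alpha)$, steps down with probability $\alpha(1-\rho)$, and otherwise stays put. Read leftward from $-1$, it steps up with probability $\alpha(1-\lambda)$ and down with probability $\lambda(1-\alpha)$. Both drifts are negative. Put

$$
A=\sup_{x\ge0}S(x)-S(0),\qquad B=\sup_{x\le-1}S(x)-S(-1).
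$$

By the gambler's ruin formula, $\mathbb P(A\ge k)=a^k$ and $\mathbb P(B\ge k)=b^k$ for integers $k\ge0$ (with $0^0=1$), where

$$
a=\frac{\rho(1-\alpha)}{\alpha(1-\rho)}<1,\qquad b=\frac{\alpha(1-\lambda)}{\lambda(1-\alpha)}<1 .
$$

In particular $M^\alpha$ is finite.

Since $\eta_0(0)=0$, we have $S(-1)-S(0)=\zeta_0(0)$, and so $E^\alpha=\{A\ge B+\zeta_0(0)\}$ up to a null set. These three variables are independent. Therefore

$$
\mathbb P(E^\alpha)=\mathbb E\,a^{\zeta_0(0)}\;\mathbb E\,a^{B}=(1-\alpha+\alpha a)\,\frac{1-b}{1-ab}.
$$

It remains to substitute

$$
1-\alpha+\alpha a=\frac{1-\alpha}{1-\rho},\qquad 1-b=\frac{\lambda-\alpha}{\lambda(1-\alpha)},\qquad 1-ab=\frac{\lambda-\rho}{\lambda(1-\rho)}.\qquad\square
$$

**Proposition 5.** *Almost surely, for every $\alpha\in\mathcal D$ and every choice of sites $x_t\in C_t^\alpha$, we have $x_t/t\to1-2\alpha$ as $t\to\infty$.*

*Proof.* We work on the almost sure event that, for all densities in $\mathcal D$, the maximum is finite and (4) holds. For every $\beta\in\mathcal D$,

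$$
w_t^\alpha(x_t)+M^\alpha=z_t(x_t)\le w_t^\beta(x_t)+M^\beta . \tag{6}
$$

Let $(s,y)$ be a limit point, as $t\to\infty$, of the bounded family $(t,x_t)/(t+|x_t|)$. Dividing (6) by $t+|x_t|$ and using (4), we get $\alpha y-\alpha(1-\alpha)s\le\beta y-\beta(1-\beta)s$, that is,

$$
(\beta-\alpha)\big(y-(1-\alpha-\beta)s\big)\ge0 .
$$

Divide by $|\beta-\alpha|$ and let $\beta$ tend to $\alpha$, first from above and then from below. This gives $y=(1-2\alpha)s$. As $s+|y|=1$, every limit point has $s>0$ and $y/s=1-2\alpha$, which proves the claim. $\square$

## 4. Almost sure convergence

Let $(z'_t)$ be the forward process started from $z_0'(x)=z_0(x)+\mathbf 1_{\{x\ge0\}}$. Its increments record the first and second class particles together, so they exceed $\eta_t$ by one at $X(t)$ and equal $\eta_t$ elsewhere. Moreover $z'_t=z_t$ at all negative sites that are idle up to time $t$, and there are such sites to the left of $X(t)$. Hence

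$$
z'_t(x)=z_t(x)+\mathbf 1_{\{x\ge X(t)\}}\qquad\text{for all }t\ge0,\ x\in\mathbb Z. \tag{7}
$$

Write $V_-=\liminf_{t\to\infty}X(t)/t$ and $V_+=\limsup_{t\to\infty}X(t)/t$.

**Proposition 6.** *Let $\alpha\in\mathcal D$. Almost surely, $V_+\le1-2\alpha$ on $E^\alpha$, and $V_-\ge1-2\alpha$ on its complement.*

*Proof.* By (7), and because heights are integers,

$$
\sup_x\{z_t'(x)-w_t^\alpha(x)\}=\begin{cases}M^\alpha+1,&\text{if $C_t^\alpha$ contains a site }x\ge X(t),\\ M^\alpha,&\text{otherwise.}\end{cases}
$$

By Lemma 2 the left side does not depend on $t$, so the same case occurs at all times. At time 0 the first case is the event $E^\alpha$.

On $E^\alpha$ we can thus choose $x_t\in C_t^\alpha$ with $X(t)\le x_t$ for all $t$. On the complement, any choice of $x_t\in C^\alpha_t$ satisfies $X(t)>x_t$ for all $t$. In both cases $x_t/t\to1-2\alpha$ by Proposition 5. $\square$

*Proof of Theorem 1.* Let $v$ be a rational in $]1-2\lambda,1-2\rho[$ and put $\alpha=(1-v)/2\in\mathcal D$. By Lemma 4,

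$$
\mathbb P(E^\alpha)=\frac{v-(1-2\lambda)}{2(\lambda-\rho)}=F(v),
$$

where $F$ is the distribution function of the uniform law on $[1-2\lambda,1-2\rho]$. Proposition 6 now gives

$$
\mathbb P(V_-<v)\le F(v)\le\mathbb P(V_+\le v) \tag{8}
$$

and

$$
\mathbb P(V_-<v<V_+)=0. \tag{9}
$$

Letting $v$ tend to the two endpoints in (8), we see that almost surely $1-2\lambda\le V_-\le V_+\le1-2\rho$. If $V_-<V_+$, one of our countably many $v$ therefore lies strictly between them, and by (9) this has probability zero. Hence $U=\lim_{t\to\infty}X(t)/t$ exists almost surely.

Finally, (8) reads $\mathbb P(U<v)\le F(v)\le\mathbb P(U\le v)$ for a dense set of $v$ in $[1-2\lambda,1-2\rho]$. Since $F$ is continuous, it is the distribution function of $U$. $\square$
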